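\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\Rightarrow}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\bg}{\mathrm{big}}
\newcommand{\mul}{_{\mathrm{mul}}}
\newcommand{\lex}{_{\mathrm{lex}}}
\newcommand{\stat}{_{\mathrm{stat}}}
\newcommand{\gF}{>_{\mathcal F}}
\newcommand{\gT}{>_{\mathbb T}}
\newcommand{\geT}{\ge_{\mathbb T}}
\newcommand{\gac}{>_{\mathrm{ac}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ac}[1]{f\langle #1\rangle}

\begin{document}

\title{The Recursive Computability Ordering\\
Modulo Associativity and Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Blanqui turned the computability closure into a well-founded ordering on
simply-typed $\lambda$-terms that contains the higher-order recursive path
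ordering. Neither this ordering nor the later computability path ordering
is compatible with associativity and commutativity (AC). In this paper, we
extend it to a well-founded ordering on AC-classes of $\lambda$-terms that
contains $\beta$-reduction and is stable by substitution and context. The
AC symbols may have any type and any place in the precedence, and recursion
on strictly positive higher-order data types is allowed. Without AC
symbols, the new ordering contains both Blanqui's ordering and the core
computability path ordering. On first-order terms it contains Rubio's
AC-RPO, and on ground first-order terms it is equal to it.
\end{abstract}

\section{Introduction}

Nachum Dershowitz's recursive path ordering (RPO) \cite{der82} proves the
termination of first-order rewrite systems from a precedence on function
symbols. Its main extensions to typed $\lambda$-terms rest on the
computability predicates of William Tait and Jean-Yves Girard
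\cite{tait67,glt}. Jean-Pierre Jouannaud and Mitsuhiro Okada used these
predicates to justify a general schema for higher-order rules \cite{jo97}.
The schema was later recast as the requirement that each right-hand side
belong to the \emph{computability closure} of its left-hand side
\cite{bjo02}. By the same technique, Jean-Pierre Jouannaud and Albert Rubio
obtained the higher-order recursive path ordering (HORPO) \cite{jr99}.
Fr\'ed\'eric Blanqui then showed that the closure, iterated to a fixpoint,
gives an ordering (HORCO) that is well-founded together with
$\beta$-reduction, contains HORPO, and gives back RPO on first-order terms
\cite{bla06,bla07}. These three authors went on to define the computability
path ordering (CPO) \cite{bjr15}, which also compares terms of different
types. Johannes Niederhauser and Aart Middeldorp recently adapted CPO to
$\beta\eta$-normal rewriting \cite{nm25}.

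None of these orderings is compatible with associativity and commutativity
(AC), and it is not enough to flatten the terms. If $+$ is AC and greater
than $g$, a multiset comparison of the summands accepts both
\[
a+a\to g(a)\qquad\mbox{and}\qquad g(a)+b\to a+a+b,
\]
which loop modulo AC. In the first-order case, this problem was studied by
Leo Bachmair and David Plaisted \cite{bp85}, by Albert Rubio and Robert
Nieuwenhuis \cite{rn95}, and by Deepak Kapur and G.~Sivakumar \cite{ks97},
among others. This work led to Albert Rubio's AC-RPO \cite{rub02}, which is
purely syntactic, accepts any precedence, and is total on ground
AC-classes.

Less is known in the higher-order case. Daria Walukiewicz defined an
AC-compatible ordering on $\eta$-long $\beta$-normal terms \cite{wal98}. It
extends an ordering that predates HORPO, and $\beta$ is not one of its
reductions. Fr\'ed\'eric Blanqui applied the computability closure to
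rewriting modulo equations in \cite{bla03}, where he asks whether this can
be carried over to HORPO. In \cite{bla07}, he corrects the claim of
\cite{bla03} about rewriting on equivalence classes, and he treats matching
modulo equations separately from the construction of HORCO. He returns to
equivalence classes in \cite{bla16}. These works give termination criteria
rather than orderings. They also cover theories other than AC, and we do
not claim to subsume them.

The difficulty in combining the two lines of work is the following. AC-RPO
counts summands, and it bounds what a summand with a head smaller than $+$
can become by looking at its arguments. With functional arguments, this
bound fails. For instance, with $g(F)\to F(Fa)$, the single summand
$g(\lambda z(z+z))$ becomes a sum of four terms.

In this paper, we construct an AC-compatible recursive computability
ordering. We prove that it is well-founded for any choice of AC symbols, of
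base or functional type, wherever they stand in the precedence
(Theorem~\ref{thm-main}). We also prove that it extends HORPO, HORCO, core
CPO and AC-RPO (Theorems~\ref{thm-ho} and~\ref{thm-fo}). To our knowledge,
no AC-compatible extension of any of the first three was known.

The proof uses computability predicates that depend on a set of
\emph{forbidden} terms. We show that a symbol preserves computability for
\emph{every} forbidden set that involves only symbols not below or
equivalent to it. When we come to an AC symbol, we can then forbid all sums
that are too large, and conclude that smaller symbols and $\beta$-reduction
never create one. Quantifying over predicates in this way is an idea of
Girard. Our rules for applications and abstractions come from CPO, and our
comparison of sums is modelled on AC-RPO.

\section{Terms and types}

Types are built from base types with $\A$. As in \cite{jr99,bjr15}, each
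symbol has a declaration $f:T_1\times\dots\times T_n\to T$, where the
output type $T$ may be functional. The terms are the well-typed expressions
$x$, $f(\vec t)$, $\lambda x\,t$ and $tu$, with infinitely many variables
of each type. We write $\tau(t)$ for the type of $t$, $\FV(t)$ for its free
variables, and $t_x^u$ for substitution. A term $f(\vec t)$ is
\emph{symbol-headed}.

Some symbols $f:T\times T\to T$ are declared AC, and $T$ is then an
\emph{AC type}. \emph{We identify terms modulo $\alpha$-conversion and the
associativity and commutativity of these symbols.} A term headed by an AC
symbol $f$ may thus have several decompositions $f(a,b)$, and every
definition below applies to each of them. Multiset union is written $+$,
and the empty multiset $0$. For a nonempty multiset $S$ of terms of type
$T$, let $\ac S$ be the term obtained by combining them with $f$, so that
$\ac t=t$. The \emph{aliens} of $t:T$ form the unique multiset $\al_f(t)$
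of terms not headed by $f$ such that $t=\ac{\al_f(t)}$.

Let $>$ be a transitive relation. We write $Z+S>\mul Z+M$ if $S\ne0$ and
each element of $M$ is below some element of $S$. We write
$\vec t>\lex\vec u$ if, for some $j$, $t_j>u_j$ and $t_i=u_i$ for all
$i<j$.

We fix three parameters.
\begin{itemize}
\item A \emph{precedence}, that is, a quasi-ordering on symbols whose
strict part $\gF$ is well-founded. Each AC symbol is alone in its class for
the associated equivalence $\simeq_{\mathcal F}$. Every other class has a
\emph{status} $\mathrm{stat}\in\{\mathrm{mul},\mathrm{lex}\}$, and arities
are bounded in each class of status lex.
\item An \emph{admissible type ordering} $\gT$ \cite{bjr15}. This is a
strict ordering such that $U\A V\gT V$, the union of $\gT$ with all pairs
$(U\A V,U)$ is well-founded, and $U\A V\gT X$ implies either $V\geT X$, or
$X=U\A V'$ with $V\gT V'$.
\item A \emph{level} function $\rho$ from types to ordinals such that
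$\rho(U)<\rho(U\A V)$, and $\rho(T)\ge\rho(U)$ whenever $T\geT U$. The
level of a term is that of its type.
\end{itemize}
Every admissible ordering has a level function, namely the height in the
well-founded union above. The \emph{standard} type ordering is the least
ordering such that $U\A V\gT V$, and $V\gT V'$ implies $U\A V\gT U\A V'$.
It is admissible \cite[Sect.~2]{bjr15}. With it, we may choose the levels
of base types freely and put $\rho(U\A V)=\max(\rho(U)+1,\rho(V))$.

\begin{definition}[Accessibility]
For $g:T_1\times\dots\times T_n\to T$, let $i\in\Acc(g)$ if $g$ is AC, or
if $T$ is a base type and $\rho(T_i)\le\rho(T)$. We then call $t_i$ an
\emph{accessible argument} of $g(\vec t)$.
\end{definition}

If all base types have level $0$ in the standard setting, the accessible
arguments of a symbol of base output type are those of base type, as in
\cite[Sect.~3]{bla07}. Other choices give access to the functional
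arguments of strictly positive data types. For example, the argument of
$\Sigma:(\mathsf D\A\mathsf P)\to\mathsf P$ is accessible when
$\rho(\mathsf D)<\rho(\mathsf P)$.

A \emph{rule} is a pair $l\to r$ such that $l$ is symbol-headed,
$\FV(r)\subseteq\FV(l)$ and $\tau(l)\geT\tau(r)$. Given a set $R$ of rules,
let $\to_R$, or simply $\to$, be the least relation closed under the
clauses of Figure~\ref{fig-red}. If $t\to t'$, we call $t'$ a \emph{reduct}
of $t$.

\begin{figure}[ht]
\centering
\caption{Reduction. Each conclusion $s\to s'$ must relate well-typed terms
with $\tau(s)\geT\tau(s')$.\label{fig-red}}
\fbox{\begin{tabular}{rl}
(root) & $l\sigma\to r\sigma$ if $(l\to r)\in R$\\
(symb) & $g(\dots,t,\dots)\to g(\dots,t',\dots)$ if $t\to t'$\\[1mm]
($\beta$) & $(\lambda x\,t)u\to t_x^u$\\
(right) & $tu\to tu'$ if $u\to u'$\\
(sub) & $tu\to v$ if $t\to^+v$ or $u\to^*v$\\
(mix) & $tu\to t'u'$ if each $v\in\{t',u'\}$ satisfies\\
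 & \quad $t\to^+v$, $u\to^*v$ or $tu\to^+v$\\[1mm]
(abs) & $\lambda x\,t\to\lambda x\,t'$ if $t\to^+t'$\\
(body) & $\lambda x\,t\to v$ if $t\to^*v$ and $x\notin\FV(v)$\\
($\eta$) & $\lambda x(tx)\to t$ if $x\notin\FV(t)$ and all AC types are
base types\\[1mm]
(vac) & $s\to\lambda y\,v$ if $s\to^+v$, $y\notin\FV(v)$, and $s$ is an
application\\
 & \quad or an abstraction with $\tau(s)\ne\tau(\lambda y\,v)$
\end{tabular}}
\end{figure}

By induction on derivations, $\to$ is stable by substitution and creates no
free variable. Its type-preserving steps are closed by context, thanks to
(symb), (right), (mix) and (abs). Hence $\to$ contains $\beta$-reduction
and rewriting with the type-preserving rules of $R$, both on AC-classes.

\section{Computability}

We fix a set $R$ of rules. A \emph{forbidden set} is a set of symbol-headed
terms whose types are AC types.

\begin{definition}[Computability]
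Let $N$ be a forbidden set. We define a set $C_N$ of terms and a relation
$\leadsto_N$ by recursion on levels. We write $t\leadsto_N t'$, and call
$t'$ a \emph{successor} of $t$, if
\begin{itemize}
\item $t'$ is a reduct of $t$, or
\item $t'=tu$ with $u\in C_N$, or
\item $t'$ is an accessible argument of $t$.
\end{itemize}
If $t\leadsto_N^*t'$, then $t'$ is a \emph{descendant} of $t$. It is a
\emph{proper} descendant if $t\leadsto_N^+t'$. A term belongs to $C_N$ if
it starts no infinite $\leadsto_N$-sequence and has no descendant in $N$.
\end{definition}

The recursion is legitimate because the level of a successor of $t$ is at
most that of $t$, while $u$ in the second clause has a strictly lower
level. Clearly, $t\in C_N$ if and only if $t\notin N$ and all successors of
$t$ are in $C_N$. In particular, $C_N$ is closed under reduction,
application and accessible arguments, and $\to$ is well-founded on $C_N$.

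The next lemma adapts the computability properties of \cite{bjr15}.

\begin{lemma}[Computability properties]\label{lem-comp}
Let $N$ be a forbidden set.
\begin{description}
\item[(C1)] If $t\notin N$ is not an abstraction, and its reducts and
accessible arguments are in $C_N$, then $t\in C_N$. In particular,
variables are in $C_N$.
\item[(C2)] If $t_x^u\in C_N$ for all $u\in C_N$ of type $\tau(x)$, then
$\lambda x\,t\in C_N$.
\item[(C3)] If $t:U\A V$ is not an abstraction, its reducts are in $C_N$,
and $u\in C_N$ has type $U$, then $tu\in C_N$.
\end{description}
\end{lemma}

\begin{proof}
Call the elements of $C_N$ computable. We use induction on the type $X$ of
$t$ in (C1) and (C3), and of $\lambda x\,t$ in (C2), along the well-founded
relation given by admissibility. For a base type, only (C1) applies, and it
holds by definition. Let $X=U\A V$. Variables of type $U$ are computable by
the induction hypothesis. We first prove two facts.

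\smallskip
$(*)$ \emph{Let $t:X$ have only computable reducts. If $t=\lambda x\,b$,
assume also that $b_x^w$ is computable for all computable $w$. Then $tu$ is
computable for all computable $u:U$.}

We use induction on $u$ along $\to$. By (C1) at type $V$, it suffices to
show that every reduct of $tu$ is computable. We do so by induction on the
derivation of the step. Case ($\beta$) holds by assumption, (right) by the
induction on $u$, and (sub) by closure under reduction. If a premise has
the form $tu\to^+v$, its first step has a smaller derivation, so $v$ is
computable. Hence in (mix), $t'$ and $u'$ are computable, and so is $t'u'$.
In (vac), $v$ is computable and $V\geT\tau(\lambda y\,v)$, so (C2) applies
to $\lambda y\,v$.

\smallskip
$(**)$ \emph{Assume that all AC types are base types. If $t:U\A V'$, for
any $V'$, and $tw$ is computable for all computable $w$, then $t$ is
computable.}

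Fix a variable $x:U$ and use induction on $tx$ along $\to$. Because of its
type, $t$ is not in $N$ and has no accessible argument. So we need only
consider a reduct $v$ of $t$. If $V'\geT\tau(v)$, then $tx\to v$ by (sub),
and $v$ is computable. Otherwise, by admissibility, $\tau(v)=U\A V''$ with
$V'\geT V''$. Then $tw\to vw$ for all $w$ by (mix), and the induction
hypothesis applies to $v$.

\smallskip
Fact $(*)$ gives (C3), and (C3) gives (C1). For (C2), note that $t=t_x^x$
is computable, and use induction on $t$ along $\to^+$. By $(*)$, it
suffices to show that the reducts of $\lambda x\,t$ are computable. We use
induction on the derivation. In (abs), the assumption of (C2) passes from
$t$ to $t'$ by stability. We conclude by the induction on $t$ if the type
is unchanged, and by the induction on types otherwise. Case (body) is
immediate, and ($\eta$) follows from $(**)$. In (vac), $v$ is computable as
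before, and (C2) applies to $\lambda y\,v$ since its type is smaller than
$X$.\qed
\end{proof}

We now describe the effect of forbidding more terms.

\begin{lemma}\label{lem-change}
Let $N\subseteq N'$ be forbidden sets such that all terms of $N'\setminus
N$ have type $T$. Then $C_N$ and $C_{N'}$ have the same terms of level less
than $\rho(T)$. If $t$ has level at most $\rho(T)$, then its descendants
are the same for $N$ and $N'$, and $t\in C_{N'}$ if and only if $t\in C_N$
and no descendant of $t$ is in $N'$.
\end{lemma}

\begin{proof}
By induction on levels, the two definitions coincide below $\rho(T)$. Hence
$\leadsto_N$ and $\leadsto_{N'}$ coincide on terms of level at most
$\rho(T)$, and the rest follows from the definition.\qed
\end{proof}

\begin{definition}[Uniform computability]
A symbol $f$ \emph{preserves} $C_N$ if $f(\vec t)\in C_N$ whenever
$\vec t\in C_N$. The set $N$ \emph{spares} $f$ if no term of $N$ is headed
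by a symbol smaller than or equivalent to $f$. The symbol $f$ is
\emph{uniformly computable} if it preserves $C_N$ for every forbidden set
$N$ that spares $f$.
\end{definition}

\section{Computability closure}

For a term $l=f(\vec l)$, we define simultaneously its \emph{computability
closure} $\CC_R(l)$, or $\CC(l)$, and a relation $\sqsupset_l$ used to
compare arguments. They are generated by the rules of Figure~\ref{fig-cc}
and, if $f$ is AC, by the two further rules of Figure~\ref{fig-ac} below.
Figure~\ref{fig-cc} is a variant of the closure of \cite{bla06,bla07}. We
say that $R$ is \emph{closed} if $r\in\CC_R(l)$ for every rule $l\to r$ of
$R$.

\begin{figure}[ht]
\centering
\caption{Computability closure of $l=f(\vec l)$\label{fig-cc}}
\fbox{\begin{tabular}{rl}
(arg) & $l_i\in\CC(l)$\\
(decomp) & $u_i\in\CC(l)$ if $g(\vec u)\in\CC(l)$ and $i\in\Acc(g)$\\
(red) & $v\in\CC(l)$ if $u\in\CC(l)$ and $u\to v$\\
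(prec) & $g(\vec u)\in\CC(l)$ if $f\gF g$ and $\vec u\in\CC(l)$\\
(app) & $uv\in\CC(l)$ if $u,v\in\CC(l)$\\
(var) & $x\in\CC(l)$ if $x\notin\FV(l)$\\
(lam) & $\lambda x\,u\in\CC(l)$ if $u\in\CC(l)$ and $x\notin\FV(l)$\\
(call) & $g(\vec u)\in\CC(l)$ if $f$ is not AC, $f\simeq_{\mathcal F}g$,\\
 & \quad $\vec u\in\CC(l)$ and $\vec l\ (\sqsupset_l)\stat\ \vec u$\\[2mm]
($\sqsupset$red) & $a\sqsupset_l b$ if $a\to b$\\
($\sqsupset$acc) & $g(\vec a)\sqsupset_l a_i$ if $i\in\Acc(g)$\\
($\sqsupset$app) & $a\sqsupset_l aw$ if $w\in\CC(l)$\\
($\sqsupset$trans) & $a\sqsupset_l c$ if $a\sqsupset_l b\sqsupset_l c$
\end{tabular}}
\end{figure}

Fix $l$, a substitution $\sigma$ and a forbidden set $N$. A substitution
$\theta$ is \emph{suitable} if it agrees with $\sigma$ on $\FV(l)$ and maps
all other variables into $C_N$. We say that
\begin{itemize}
\item $u\in\CC(l)$ is \emph{valid} if $u\theta\in C_N$ for all suitable
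$\theta$;
\item $a\sqsupset_l b$ is \emph{valid} if $a\theta\leadsto_N^+b\theta$ for
all suitable $\theta$ such that $a\theta\in C_N$.
\end{itemize}
If $r\in\CC(l)$ is valid and $\FV(r)\subseteq\FV(l)$, then
$r\sigma\in C_N$: take $\theta$ to be the identity outside $\FV(l)$.

\begin{lemma}\label{lem-valid}
Assume that $\vec l\sigma\in C_N$ for every decomposition $l=f(\vec l)$,
and that all symbols smaller than $f$ preserve $C_N$. Then all rules of
Figure~\ref{fig-cc}, except possibly (call), preserve validity.
\end{lemma}

\begin{proof}
The assumptions give (arg) and (prec), and suitability gives (var). Rules
(decomp), (red) and (app) hold because $\to$ is stable by substitution and
$C_N$ is closed under successors. For (lam), a suitable substitution
remains suitable when its value at $x$ is replaced by any element of $C_N$,
so (C2) applies. Each of the first three rules for $\sqsupset_l$ gives one
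$\leadsto_N$-step. The last one holds because $C_N$ is closed under
descendants.\qed
\end{proof}

\begin{lemma}\label{lem-free}
Let $R$ be closed and let $f$ not be AC. If all symbols smaller than $f$
are uniformly computable, then so is $f$.
\end{lemma}

\begin{proof}
Let $N$ spare $f$. Then $N$ spares all smaller symbols, so they preserve
$C_N$. We prove $g(\vec t)\in C_N$, for all $g\simeq_{\mathcal F}f$ and
$\vec t\in C_N$, by induction on $\vec t$ along $(\leadsto_N^+)\stat$. By
(C1), it suffices to consider the reducts of $g(\vec t)$. Those given by
(symb) are covered by the induction hypothesis.

Otherwise, $g(\vec t)=l\sigma\to r\sigma$ with $l=g(\vec l)$ and
$r\in\CC(l)$. Consider an instance of (call) with valid premises and
conclusion $h(\vec u)\in\CC(l)$, and let $\theta$ be suitable. Then
$\vec u\theta\in C_N$ and $\vec t\ (\leadsto_N^+)\stat\ \vec u\theta$, so
$h(\vec u\theta)\in C_N$ by the induction hypothesis. Together with
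Lemma~\ref{lem-valid}, this shows that $r\in\CC(l)$ is valid. Hence
$r\sigma\in C_N$.\qed
\end{proof}

\section{Associative-commutative symbols}

In this section, $f:T\times T\to T$ is an AC symbol, and we write $\al$ for
$\al_f$. A term is \emph{low} if its level is less than $\rho(T)$. A term
of type $T$ is \emph{large} if it is headed by a symbol that is not smaller
than $f$. It is \emph{big} if, in addition, this symbol is not $f$.

\begin{figure}[ht]
\centering
\caption{Recursive calls for $l$ headed by the AC symbol
$f:T\times T\to T$\label{fig-ac}}
\fbox{\begin{minipage}{11.5cm}
(ac-arg)\quad $\ac{b_1,\dots,b_n}\in\CC(l)$ if $\al(l)=\{a_1,\dots,a_n\}$,
$a_i\sqsupset_l b_i$ or $a_i=b_i$ for all $i$, and $a_i\sqsupset_l b_i$ for
some $i$.

\medskip
(ac-call)\quad $r=\ac{Z+P+Q}\in\CC(l)$ if $\al(l)=Z+L$ and both of the
following conditions hold.
\begin{enumerate}
\item Each $v\in Q$ has the form $g(\lambda\vec x_1w_1,\dots,\lambda\vec
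x_kw_k)$, where $f\gF g$ and the $\vec x_j$ are possibly empty sequences of
low variables not free in $l$ or $r$. Moreover, for each $j$,
\begin{itemize}
\item either $w_j$ is low and $w_j\in\CC(l)$,
\item or $w_j:T$ and $\ac{Z+P+(Q-\{v\})+\{w_j\}}\in\CC(l)$.
\end{itemize}
\item One of the following holds:
\begin{enumerate}
\item $L$ contains a big term, and for each $u\in P$ there is a big
$a\in L$ with $a\sqsupset_l u$;
\item $P=0$ and $|L|>|Q|$;
\item $P=0$, $|L|=|Q|$ and $L\ (\sqsupset_l)\mul\ Q$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{figure}

Rule (ac-arg) makes some aliens smaller. Rule (ac-call) is a higher-order
form of the main case of AC-RPO. It keeps the aliens in $Z$, and it allows
the terms of $P$ because they are below big aliens of $l$. A term of $Q$ is
counted as one alien, provided that its arguments could be put in its
place.

To justify these rules, we build a well-ordering on multisets of computable
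aliens. Fix a forbidden set $N$, and write $D$ for $C_N$ and $\leadsto$ for
$\leadsto_N$. Let $\cA$ be the set of terms of $D$ that have type $T$ and
are not headed by $f$. Let $\cM$ be the set of finite multisets over $\cA$.
The aliens of a term are among its descendants, so $\al(t)\in\cM$ for every
$t\in D$ of type $T$. On $\cM$, put
\[
S+\{t\}\ \rhd\ S+\al(t')\qquad\mbox{whenever $t\leadsto^+t'$ and $t':T$.}
\]
This relation is contained in $(\leadsto^+)\mul$, so it is well-founded.

Choose a well-ordering of $\cA$ that contains $\leadsto^+$, and order $\cM$
by its multiset extension. Let $\bg(S)$ be the multiset of big elements of
$S$, and put
\[
\mu(S)=(\bg(S),\,|S|,\,S).
\]
These triples are well-ordered lexicographically, and $\mu(S)>\mu(M)$
implies $\mu(S+Z)>\mu(M+Z)$.

\begin{definition}[Ordering on aliens]
Let $\succ$ be the least transitive relation on $\cM$ such that:
\begin{description}
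\item[(O1)] $S\succ M$ if $S\rhd M$;
\item[(O2)] $S\succ M$ if $\mu(S)>\mu(M)$, and $S\succ M'$ for all $M'$
with $M\rhd M'$.
\end{description}
\end{definition}

The well-foundedness argument below is the usual one for path orderings;
see \cite{gl01} for an abstract version.

\begin{lemma}\label{lem-order}
The relation $\succ$ is a well-ordering of $\cM$ with least element $0$.
Moreover, $S\succ M$ if and only if $S+Z\succ M+Z$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of multisets that start no infinite
$\succ$-sequence. We claim that $S\in\mathcal G$ whenever all $S'$ with
$S\rhd S'$ are in $\mathcal G$. We use induction on $\mu(S)$, and show that
$S\succ M$ implies $M\in\mathcal G$ by an inner induction on the
derivation. Case (O1) holds by assumption, and transitivity is immediate.
In case (O2), all $M'$ with $M\rhd M'$ are in $\mathcal G$ by the inner
hypothesis, so $M\in\mathcal G$ by the outer one. This proves the claim,
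and $\mathcal G=\cM$ follows by induction along $\rhd$.

We show that distinct $S$ and $M$ are comparable by induction on both along
$\rhd$. If $S\rhd S'\succeq M$ for some $S'$, then $S\succ M$, and
symmetrically. Otherwise, by the induction hypothesis, $M\succ S'$ whenever
$S\rhd S'$, and $S\succ M'$ whenever $M\rhd M'$. Since $\mu(S)\ne\mu(M)$,
(O2) applies in one direction. By (O2) again, $0$ is the least element.

We prove that $S\succ M$ implies $S+Z\succ M+Z$ by induction on $Z$ along
$\rhd$, and then on the derivation. Only (O2) needs an argument. We have
$\mu(S+Z)>\mu(M+Z)$. A $\rhd$-step from $M+Z$ leads either to $M'+Z$ with
$M\rhd M'$, or to $M+Z'$ with $Z\rhd Z'$. In the first case,
$S+Z\succ M'+Z$ by the inner hypothesis. In the second case,
$S+Z\rhd S+Z'\succ M+Z'$ by the outer one. So (O2) applies. The converse
implication follows because $\succ$ is a strict total ordering.\qed
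\end{proof}

We come to the main lemma.

\begin{lemma}\label{lem-ac}
Let $R$ be closed and let $f$ be AC. If all symbols smaller than $f$ are
uniformly computable, then so is $f$.
\end{lemma}

\begin{proof}
Let $N$ spare $f$, and keep the notation above. Call $t:T$ \emph{regular}
if $t\in D$ and $\al(t)\succ\al(t')$ for every proper descendant $t':T$ of
$t$. We prove that $\ac S$ is regular for all $S\ne0$ in $\cM$, by
induction along $\succ$. This suffices, since
$f(a,b)=\ac{\al(a)+\al(b)}$. If $|S|=1$, the claim is (O1). So let
$|S|\ge2$ and $s=\ac S$.

\medskip\noindent
\emph{Step 1: forbidding the sums that are too large.}
For $W\in\cM$, put
\[
N_W=N\cup\{t\in D\mid t\mbox{ is large and }W+\al(t)\succeq S\},
\qquad D_W=C_{N_W}.
\]
The set $N_W$ spares every symbol smaller than $f$, so these symbols
preserve $D_W$. By Lemma~\ref{lem-change}, $D_W$ and $D$ have the same low
terms. A term of level at most $\rho(T)$ is in $D_W$ if and only if it is
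in $D$ and has no descendant in $N_W$. We deduce two facts.

\begin{description}
\item[(A)] \emph{If $t:T$, $\al(t)\in\cM$ and $W+\al(t)\prec S$, then $t$
is regular and $t\in D_W$.}
Indeed, $\al(t)\prec S$, so $t$ is regular by the induction hypothesis.
Hence every descendant $t':T$ of $t$ satisfies $W+\al(t')\prec S$.
\item[(B)] \emph{If $t:T$ and $t\in D_0$, then $\al(t)\prec S$.}
We use induction on $t$ along $\leadsto$. If $t$ is large, the claim holds
because $t\notin N_0$. Otherwise, $\al(t)=\{t\}$ has no big element, so
$\mu(S)>\mu(\{t\})$ as $|S|\ge2$. The other premises of (O2) hold by the
induction on $t$.
\end{description}

\noindent
\emph{Step 2: the closure is valid for $N_0$.}
Let $s=l\sigma$ with $l$ symbol-headed. If $a$ is an argument or an alien
of $l$, then $\al(a\sigma)$ is a proper submultiset of $S$. By (A),
$a\sigma$ is regular and belongs to $D_0$. So Lemma~\ref{lem-valid} applies
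to $N_0$, and it remains to check the rules of Figure~\ref{fig-ac}. Assume
that their premises are valid, and let $\theta$ be suitable. For a multiset
$M$ of terms of type $T$, let $\|M\|$ be the sum of the $\al(t\theta)$ for
$t\in M$. Thus $\|\al(l)\|=S$.

In (ac-arg), each $b_i\theta$ is a descendant of the regular term
$a_i\theta$, and at least one is a proper descendant. By
Lemma~\ref{lem-order}, $\|\{b_1,\dots,b_n\}\|\prec S$, and we conclude by
(A).

Now consider (ac-call). The terms of $Z\theta$ and $L\theta$ are in $D_0$.
So are those of $P\theta$, being descendants of terms of $L\theta$. Let
$v=g(\lambda\vec x_1w_1,\dots,\lambda\vec x_kw_k)\in Q$. For a given $j$,
let $\theta'$ range over the substitutions obtained from $\theta$ by
mapping the low variables $\vec x_j$ into $D$. Each $\theta'$ is suitable
and agrees with $\theta$ on $Z+P+Q$. The premise for $j$ gives a term of
$D_0$ that has $w_j\theta'$ as a descendant, so $w_j\theta'\in D_0$. By
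(C2), and since $g$ preserves $D_0$, we get $v\theta\in D_0$. Therefore
$\|Z+P+Q\|\in\cM$.

We repeat this argument with $D_W$, where $W=W_v=\|Z+P+(Q-\{v\})\|$. If
$w_j:T$, then (B) applied to the premise gives
$W+\al(w_j\theta')\prec S$, so $w_j\theta'\in D_W$ by (A). If $w_j$ is low,
then $w_j\theta'\in D_W$ as well. By (C2), and since $g$ preserves $D_W$,
we get $v\theta\in D_W$. Hence
\begin{equation}\label{eq-large}
W_v+\al(d)\prec S\quad\mbox{for every large descendant $d$ of $v\theta$.}
\end{equation}

Put $A=\|L\|$, so that $S=\|Z\|+A$. Call a multiset \emph{residual} if it
has the form
\[
B=B_1+\{d_v\mid v\in Q\},
\]
where $\|P\|\rhd^*B_1$ and each $d_v:T$ is a descendant of $v\theta$ that
is not large. We prove $B\prec A$ for every residual $B$, by induction
along $\rhd$. For this we check the premises of (O2).

First, $\mu(A)>\mu(B)$. In case (a), $A$ has a big element. Every big
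element of $B$ lies in $B_1$, so it is a proper descendant of a big element
of $A$. Thus $\bg(A)$ is greater than $\bg(B)$. In cases (b) and (c), we
have $\bg(B)=0$ and $|B|=|Q|\le|L|\le|A|$. This settles the comparison
unless $|B|=|A|$. If $|B|=|A|$, we are in case (c) and $A=L\theta$. In the
multiset extension of the well-ordering of $\cA$, $L\theta$ is greater than
$Q\theta$, which is at least $B$.

Second, let $B\rhd B'$. If $B'$ is residual, the induction hypothesis
applies. Otherwise, $B'$ is obtained by replacing some $d_v$ by $\al(d)$,
where $d$ is a large descendant of $v\theta$. By (O1),
Lemma~\ref{lem-order} and (\ref{eq-large}),
\[
\|Z\|+B'\ \preceq\ W_v+\al(d)\ \prec\ S\ =\ \|Z\|+A.
\]
Cancelling $\|Z\|$ by Lemma~\ref{lem-order} gives $B'\prec A$.

So $B\prec A$ for every residual $B$. Since $\|P+Q\|$ is residual, we
obtain $\al(r\theta)\prec S$, and $r\theta\in D_0$ by (A).

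\medskip\noindent
\emph{Step 3: all successors of $s$ are in $D_0$.}
For a reduct given by (root), this follows from Step~2, as $R$ is closed.
Let $s=f(a,b)$. By (A), the accessible arguments $a$ and $b$ are regular
and belong to $D_0$. If $f(a',b)$ is a reduct given by (symb), then
$\al(a')+\al(b)\prec S$ because $a$ is regular, so $f(a',b)\in D_0$ by (A).
Finally, let $su$ be a successor with $u\in D$. Then $u$ is low, so
$u\in D_0$, and $su\in D_0$ by (C3).

\medskip
The successors of $s$ have level at most $\rho(T)$, so they are in $D$.
Since $N$ spares $f$, we have $s\notin N$, and hence $s\in D$. Every proper
descendant of $s$ is in $D_0$, so $s$ is regular by (B).\qed
\end{proof}

\begin{theorem}\label{thm-closed}
If $R$ is closed, then $\to_R$ is well-founded.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem-free} and~\ref{lem-ac} and induction on the precedence,
all symbols are uniformly computable. So they all preserve $C_\emptyset$.
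By induction on $t$, using (C2) for abstractions, $t\theta\in C_\emptyset$
for every substitution $\theta$ with values in $C_\emptyset$. By (C1), the
identity is such a substitution. Thus every term is in $C_\emptyset$, on
which $\to_R$ is well-founded.\qed
\end{proof}

\section{The recursive computability ordering}

Following \cite{bla06,bla07}, let $\CR(R)$ be the set of all rules
$l\to r$ with $r\in\CC_R(l)$. The relation $\to_R$ and the closure $\CC_R$
grow with $R$. So $\CR$ is monotone on the complete lattice of all sets of
rules, and it has a least fixpoint $R_\infty$.

\begin{definition}
The \emph{recursive computability ordering modulo AC}, written $\gac$, is
the transitive closure of $\to_{R_\infty}$.
\end{definition}

\begin{theorem}\label{thm-main}
For every choice of the AC symbols and of the three parameters, $\gac$ is a
well-founded ordering on AC-classes of terms. It is stable by substitution,
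and by context on terms of equal type. It contains $\beta$-reduction, and
also $\eta$-reduction if all AC types are base types. Hence, if the rules
of a system preserve types and satisfy $l\gac r$, then rewriting with this
system together with $\beta$-reduction terminates modulo AC.
\end{theorem}

\begin{proof}
The set $R_\infty$ is closed, so Theorem~\ref{thm-closed} applies. The
other properties are inherited from $\to$. For contexts, note that all
steps of a reduction between two terms of equal type preserve the
type.\qed
\end{proof}

From now on, $\to$ and $\CC$ refer to $R_\infty$. Thus $l\to r$ holds
whenever $r\in\CC(l)$, $\FV(r)\subseteq\FV(l)$ and $\tau(l)\geT\tau(r)$.

\begin{example}
Take the standard type ordering, a type $\mathsf I$ of individuals of level
$0$, and a type $\mathsf P$ of formulas of level $1$. Let $\wedge$ and
$\vee$ be AC, and let $\forall,\exists:(\mathsf I\A\mathsf P)\to\mathsf P$.
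Prenex disjunctive forms are computed by the rules
\[
\begin{array}{r@{\ \to\ }l@{\qquad}r@{\ \to\ }l}
\forall(F)\wedge p&\forall(\lambda x(Fx\wedge p))&
\neg\forall(F)&\exists(\lambda x\,\neg(Fx))\\
p\wedge(q\vee q')&(p\wedge q)\vee(p\wedge q')&
\neg(p\wedge q)&\neg p\vee\neg q
\end{array}
\]
together with $\neg\neg p\to p$, the duals of the two rules on the right,
and the three variants of the first rule. The precedence
$\neg\gF\wedge\gF\vee\gF\forall,\exists$ orients all of them. For the first
rule, $x\in\CC(l)$ by (var), so $\forall(F)\sqsupset_l F\sqsupset_l Fx$.
Then (ac-arg), (lam) and (prec) give the right-hand side. We may also add
G\"odel's recursors at all types and put them anywhere in the precedence,
even below $\wedge$ and $\vee$.
\end{example}

\begin{example}
Let $\circ$ be an AC symbol on a functional type $\mathsf B\A\mathsf B$.
Then $F\circ G\gac\lambda x\,F(Gx)$ by (arg), (var), (app) and (lam).
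Termination modulo AC implies termination modulo associativity alone, so
this covers function composition.
\end{example}

We now compare $\gac$ with the earlier orderings. For HORCO and the
monomorphic HORPO, we use the definitions of \cite[Sect.~8]{bla07},
including the rule (red) and the stronger rule (call) given there. We take
the accessible arguments to be those of base type, and we read these
definitions with symbols always applied to their arguments.\footnote{The
symbols of \cite{bla07} are curried. Some such convention is needed in
(call): otherwise a multiset status gives $fab>fa$, and (app) then gives
$fab>fab$.} Core CPO is the relation $>_\tau$ recalled in
Figure~\ref{fig-cpo}. There we omit the parameter $X$ when it is empty, as
it always is when the left-hand side is not symbol-headed.

\begin{figure}[ht]
\centering
\caption{Core CPO \cite{bjr15}. Here $s>_\tau t$ means $s>t$ and
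$\tau(s)\geT\tau(t)$, and bound variables are fresh.\label{fig-cpo}}
\fbox{\begin{tabular}{rl}
1.& $f(\vec t)>^Xv$ if $v\in X$, or $t_i\ge_\tau v$ for some $i$\\
2.& $f(\vec t)>^Xg(\vec u)$ if $f(\vec t)>^X\vec u$, and either $f\gF g$,\\
  & \quad or $f\simeq_{\mathcal F}g$ and $\vec t\ (>_\tau)\stat\ \vec u$\\
3.& $f(\vec t)>^Xuv$ if $f(\vec t)>^Xu$ and $f(\vec t)>^Xv$\\
4.& $f(\vec t)>^X\lambda y\,v$ if $f(\vec t)>^{X\cup\{y\}}v$\\
5.& $tu>v$ if $t\ge v$ or $u\ge_\tau v$\\
6.& $tu>tu'$ if $u>u'$\\
7.& $tu>t'u'$ if each $v\in\{t',u'\}$ satisfies $t>_\tau v$,
    $u\ge_\tau v$ or $tu>_\tau v$\\
8.& $tu>\lambda y\,v$ if $tu>v$\\
9.& $(\lambda x\,t)u>v$ if $t_x^u\ge v$\\
10.& $\lambda x\,t>v$ if $t\ge_\tau v$ and $x\notin\FV(v)$\\
11.& $\lambda x\,t>\lambda x\,v$ if $t>v$\\
12.& $\lambda x\,t>\lambda y\,v$ if $\tau(x)\ne\tau(y)$ and
     $\lambda x\,t>v$\\
13.& $\lambda x(tx)>v$ if $x\notin\FV(t)$ and $t\ge v$
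\end{tabular}}
\end{figure}

\begin{theorem}\label{thm-ho}
Assume that no symbol is AC. With the standard type ordering and all base
types of level $0$, $\gac$ contains HORCO and HORPO. With any admissible
type ordering and any level function, $\gac$ contains core CPO.
\end{theorem}

\begin{proof}
For HORCO, we use induction on derivations. Its auxiliary judgement
$f\vec l>u$ becomes $u\in\CC(f(\vec l))$, and its rules for this judgement
are instances of those of Figure~\ref{fig-cc}. Its rule (rule) becomes
(root), and (cont) holds because $\to$ is closed by context. For HORPO, the
induction of \cite[Sect.~8]{bla07} applies. The cases with a symbol-headed
left-hand side give membership in the closure by (arg), (red), (prec),
(call) and (app), and the two other cases are steps in context.

For CPO, we prove two statements by induction on derivations:
\begin{itemize}
\item if $l$ is symbol-headed, $l>^Xv$ and $X\cap\FV(l)=\emptyset$, then
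$v\in\CC(l)$ and $\FV(v)\subseteq\FV(l)\cup X$;
\item if $s>_\tau t$, then $s\to^+t$.
\end{itemize}
In cases 1--4, the first statement follows by (var), (arg), (red), (prec),
(call), (app) and (lam). The second then follows by (root).

In cases 5--13, we may assume that the conclusion satisfies the type
condition. Then so does every premise. In case 5, this is because
$\tau(t)\gT\tau(tu)$, which also excludes $t=v$. In cases 8 and 12, it is
because $\tau(\lambda y\,v)\gT\tau(v)$. In case 11, admissibility shows
that $U\A V\geT U\A V'$ implies $V\geT V'$. The other cases are immediate.
So the induction hypothesis applies, and cases 5--13 follow respectively
from (sub), (right), (mix), (vac), ($\beta$), (body), (abs), (vac) and
($\eta$). In cases 8 and 12, $y\notin\FV(v)$ because $\to$ creates no free
variable.\qed
\end{proof}

The translation works rule by rule. It therefore remains correct in the
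presence of AC symbols, for every derivation that does not compare the
arguments of an AC symbol by status, and that uses case 13 only if
($\eta$) is available.

Finally, consider first-order terms over a single base type. Let the
precedence be a total ordering, and give status lex to the non-AC symbols.
We recall AC-RPO \cite{rub02}. Terms are flattened, so the arguments of an
AC symbol $f$ are its aliens. For $s$ headed by such an $f$:
\begin{itemize}
\item $\mathrm{Emb}(s)$ is the set of terms obtained by replacing an alien
$g(\vec w)$ with $f\gF g$ by one of the $w_j$;
\item $\mathrm{Big}(s)$ is the multiset of big aliens, and $\mathrm{NS}(s)$
is the multiset of aliens that are big or are variables;
\item $\#s$ is the sum in which a variable alien counts as itself and any
other alien as $1$. Such sums are compared for all positive integer values
of the variables.
\end{itemize}
Then $s=f(\vec s)>t$ in AC-RPO if one of the following holds:
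\begin{enumerate}
\item $s_i\ge t$ for some $i$;
\item $t=g(\vec t)$, $f\gF g$ and $s>\vec t$;
\item $t=f(\vec t)$, $f$ is not AC, $\vec s>\lex\vec t$ and $s>\vec t$;
\item $t=f(\vec t)$, $f$ is AC and $s'\ge t$ for some
$s'\in\mathrm{Emb}(s)$;
\item $t=f(\vec t)$, $f$ is AC, $s>t'$ for all $t'\in\mathrm{Emb}(t)$,
$\mathrm{NS}(s)\ge\mul\mathrm{NS}(t)$, and either
$\mathrm{Big}(s)>\mul\mathrm{Big}(t)$, or $\#s>\#t$, or $\#s\ge\#t$ and
$\vec s>\mul\vec t$.
\end{enumerate}
Rubio proves that this is an AC-compatible reduction ordering, and that it
is total on ground AC-classes.

\begin{theorem}\label{thm-fo}
On first-order terms, $\gac$ contains AC-RPO. On ground first-order terms,
the two orderings are equal.
\end{theorem}

\begin{proof}
We show by induction on the sizes of $s$ and $t$ that $s>t$ implies
$t\in\CC(s)$. Since $\FV(t)\subseteq\FV(s)$, this gives $s\to t$. Case 1
follows by (arg) and (red), case 2 by (prec), and case 3 by (call). In case
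4, $s'\in\CC(s)$ by ($\sqsupset$acc) and (ac-arg), and we conclude by
(red).

In case 5, we apply (ac-call) with
\[
Z=\mathrm{NS}(s)\cap\mathrm{NS}(t),\quad L=\al(s)-Z,\quad
P=\mathrm{NS}(t)-Z,\quad Q=\al(t)-\mathrm{NS}(t).
\]
Condition 1 follows from the induction hypothesis for $\mathrm{Emb}(t)$.
Each element of $P$ is smaller than an element of $\mathrm{NS}(s)-Z$. That
element is not a variable, so it is big. Hence (a) holds if $L$ contains a
big term. Otherwise, $P=0$ and $\mathrm{Big}(s)=\mathrm{Big}(t)$, so one of
the two alternatives involving $\#$ holds. Give all variables the value $1$
and cancel $Z$. We get either $|L|>|Q|$, or $|L|=|Q|$ and $L>\mul Q$. These
are (b) and (c).

On ground terms, the strict ordering $\gac$ contains a total ordering, so
it is equal to it.\qed
\end{proof}

Totality cannot be extended to all closed terms, as the usual encoding of
self-application shows. Let $g:(\mathsf B\A\mathsf B)\to\mathsf B$,
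$h:\mathsf B\to(\mathsf B\A\mathsf B)$ and $\omega=\lambda x(h(x)\,x)$.
Consider any well-founded ordering that is closed by context and contains
$\beta$-reduction. It cannot have $\omega>h(g(\omega))$, since this could
be iterated. It cannot have $h(g(\omega))>\omega$ either, since
$\omega\,g(\omega)$ $\beta$-reduces to $h(g(\omega))\,g(\omega)$.

\section{Conclusion}

The recursive computability ordering can be made compatible with
associativity and commutativity, whatever the types of the AC symbols and
their place in the precedence. The result is a common well-founded
extension of HORPO, HORCO, core CPO and AC-RPO.

We leave three points open. First, $\eta$-reduction is included only when
all AC types are base types. At a functional type, an $\eta$-step can turn
an abstraction into a forbidden term, and our proof of (C2) then fails. We
know of no counterexample to well-foundedness. Second, our accessibility is
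limited to strictly positive types, while \cite{bla07,bjr15} also consider
other positive types. We do not claim to contain the extensions of core CPO
by accessible subterms and small symbols. Third, like HORCO, our ordering
is not syntax-directed, and we do not know whether it is decidable.
Figures~\ref{fig-ac} and~\ref{fig-cpo} suggest a syntax-directed fragment
that would be worth implementing.

\begin{thebibliography}{99}

\bibitem{bp85}
L.~Bachmair and D.~A. Plaisted.
Termination orderings for associative-commutative rewriting systems.
\emph{Journal of Symbolic Computation}, 1(4):329--349, 1985.

\bibitem{bla03}
F.~Blanqui.
Rewriting modulo in Deduction modulo.
In \emph{Proc.\ of RTA}, LNCS 2706, 2003.

\bibitem{bla06}
F.~Blanqui.
(HO)RPO revisited.
Research Report 5972, INRIA, 2006.

\bibitem{bla07}
F.~Blanqui.
Computability closure: ten years later.
In \emph{Rewriting, Computation and Proof}, LNCS 4600, 2007.
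arXiv:0707.1372.

\bibitem{bla16}
F.~Blanqui.
Termination of rewrite relations on $\lambda$-terms based on Girard's
notion of reducibility.
\emph{Theoretical Computer Science}, 611:50--86, 2016.

\bibitem{bjo02}
F.~Blanqui, J.-P. Jouannaud, and M.~Okada.
Inductive-data-type systems.
\emph{Theoretical Computer Science}, 272:41--68, 2002.

\bibitem{bjr15}
F.~Blanqui, J.-P. Jouannaud, and A.~Rubio.
The computability path ordering.
\emph{Logical Methods in Computer Science}, 11(4:3):1--45, 2015.

\bibitem{der82}
N.~Dershowitz.
Orderings for term rewriting systems.
\emph{Theoretical Computer Science}, 17:279--301, 1982.

\bibitem{glt}
J.-Y. Girard, Y.~Lafont, and P.~Taylor.
\emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem{gl01}
J.~Goubault-Larrecq.
Well-founded recursive relations.
In \emph{Proc.\ of CSL}, LNCS 2142, 2001.

\bibitem{jo97}
J.-P. Jouannaud and M.~Okada.
Abstract data type systems.
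\emph{Theoretical Computer Science}, 173(2):349--391, 1997.

\bibitem{jr99}
J.-P. Jouannaud and A.~Rubio.
The higher-order recursive path ordering.
In \emph{Proc.\ of LICS}, 1999.

\bibitem{ks97}
D.~Kapur and G.~Sivakumar.
A total, ground path ordering for proving termination of AC-rewrite
systems.
In \emph{Proc.\ of RTA}, LNCS 1232, 1997.

\bibitem{nm25}
J.~Niederhauser and A.~Middeldorp.
The computability path order for beta-eta-normal higher-order rewriting.
arXiv:2505.20121, 2025.

\bibitem{rub02}
A.~Rubio.
A fully syntactic AC-RPO.
\emph{Information and Computation}, 178:515--533, 2002.

\bibitem{rn95}
A.~Rubio and R.~Nieuwenhuis.
A total AC-compatible ordering based on RPO.
\emph{Theoretical Computer Science}, 142(2):209--227, 1995.

\bibitem{tait67}
W.~W. Tait.
Intensional interpretations of functionals of finite type I.
\emph{Journal of Symbolic Logic}, 32(2):198--212, 1967.

\bibitem{wal98}
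D.~Walukiewicz.
A total AC-compatible reduction ordering on higher-order terms.
In \emph{Proc.\ of ICALP}, LNCS 1443, 1998.

\end{thebibliography}

\end{document}
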